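\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\Sect}{\mathrm{Sect}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title[Global Harnack inequality for nonlocal operators]{Global Harnack inequality for nonlocal operators on manifolds with nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Krylov--Safonov Harnack inequality and H\"older estimates for fully nonlinear nonlocal operators of order $\sigma \in (0,2)$, in balls of every radius, on every complete manifold with nonnegative sectional curvature. The constants involve neither the injectivity radius, nor an upper curvature bound, nor the volume of balls, and they stay bounded as $\sigma \to 2$. Besides ellipticity, we assume only a scale invariant bound on the drift. For the locally symmetric kernels of Kim, Kim, and Lee, this removes their two volume hypotheses and gives an optimal range of radii. We also show that Ricci curvature cannot replace sectional curvature.
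\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the regularity, at all scales, of solutions to nonlocal equations of non-divergence form on Riemannian manifolds. For second order equations, Cabr\'e \cite{Cab97} proved that the Krylov--Safonov Harnack inequality holds in every ball of a complete manifold with nonnegative sectional curvature, with a constant determined by the dimension and the ellipticity. See \cite{Kim04, WZ13, KL14} for extensions. For nonlocal equations in $\R^n$, Caffarelli and Silvestre \cite{CS09} obtained estimates that are uniform as the order tends to $2$. Symmetric nonlocal Dirichlet forms on doubling spaces are treated in \cite{CKW19}.

Kim, Kim, and Lee carried the theory of \cite{CS09} to manifolds with nonnegative curvature \cite{KKL22} and to hyperbolic spaces \cite{KKL21}. The Harnack inequality in \cite{KKL22} is the closest earlier result that we know. It is restricted to balls smaller than the injectivity radius and the curvature radius, and it needs two hypotheses on volumes. Its authors raise the problem of a global inequality. Our aim is to prove the nonlocal counterpart of Cabr\'e's theorem with none of these restrictions, and to find out how far it holds for the operators of \cite{KKL22}.

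\subsection{Nonlocal operators on Riemannian manifolds}

Let $(M,g)$ be a smooth, complete, connected manifold of dimension $n \geq 2$. Except in Theorem \ref{thm:optimal} (ii), we assume that $\Sect \geq 0$. We write $\mu$ for the Riemannian measure, $d_x(z) = d(x,z)$ for the distance, $B_r(x)$ for open balls, and $V(x,r) = \mu(B_r(x))$. The map $\log_x = \exp_x^{-1}$ is defined off the cut locus of $x$, which is a null set. Fix $\sigma_0 \in (0,2)$, $\sigma \in [\sigma_0, 2)$, and $0 < \lambda \leq \Lambda$. As in \cite{KKL22}, we consider measurable kernels $\nu_x$ with
\begin{equation} \label{eq:ellipticity}
\lambda \cK_x \leq \nu_x \leq \Lambda \cK_x, \qquad \cK_x(z) := \frac{2-\sigma}{V(x, d_x(z)) \, d_x(z)^\sigma}.
\end{equation}
The class $\cL_0$ of \cite{KKL22} consists of the operators
\begin{equation} \label{eq:pv}
Lu(x) = \mathrm{p.v.} \int_M (u(z) - u(x)) \nu_x(z) \, \d\mu(z)
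\end{equation}
whose kernels satisfy \eqref{eq:ellipticity} and are locally symmetric:
\begin{equation} \label{eq:symmetry}
\nu_x(\exp_x \xi) = \nu_x(\exp_x(-\xi)) \quad \text{for } |\xi| < \inj(x).
\end{equation}

Condition \eqref{eq:symmetry} says nothing about jumps longer than $\inj(x)$, and such jumps can create a large drift. We therefore make the drift explicit. We consider operators of the form
\begin{equation} \label{eq:operator}
Lu(x) = \int_M \Big( u(z) - u(x) - \mathbf{1}_{B_r(x)}(z) \ip{\nabla u(x)}{\log_x z} \Big) \nu_x(z) \, \d\mu(z) + \ip{b_r(x)}{\nabla u(x)},
\end{equation}
where the vectors $b_r(x) \in T_xM$ satisfy $b_r(x) - b_s(x) = \int_{B_r(x) \setminus B_s(x)} \log_x z \, \nu_x \, \d\mu$ for $0<s<r$. Thus \eqref{eq:operator} does not depend on $r$. For the operator \eqref{eq:pv} we have $b_r(x) = \mathrm{p.v.} \int_{B_r(x)} \log_x z \, \nu_x \, \d\mu$. Given $\beta \geq 0$ and $R \in (0,\infty]$, let $\cL = \cL(\lambda, \Lambda, \beta, R)$ be the class of operators \eqref{eq:operator} satisfying \eqref{eq:ellipticity} and
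\begin{equation} \label{eq:drift}
|b_r(x)| \leq \beta r^{1-\sigma} \quad \text{for } 0 < r \leq R.
\end{equation}
The class is defined at each point $x$ separately, and no regularity in $x$ is required. Conditions of this type are used for nonsymmetric kernels in $\R^n$ in \cite{CLD16, SS16}. The following operators satisfy \eqref{eq:drift} with $R = \infty$; for (a) and (b), see Lemma \ref{lem:kernel} (i).
\begin{enumerate}[(a)]
\item If $\sigma < 1$, the operator \eqref{eq:pv} with any kernel satisfying \eqref{eq:ellipticity}. Here $\beta = n\Lambda \frac{2-\sigma}{1-\sigma}$.
\item If $\sigma > 1$, the operator
\begin{equation} \label{eq:compensated}
Lu(x) = \int_M \big( u(z) - u(x) - \ip{\nabla u(x)}{\log_x z} \big) \nu_x(z) \, \d\mu(z)
\end{equation}
with any kernel satisfying \eqref{eq:ellipticity}. Here $\beta = n\Lambda \frac{2-\sigma}{\sigma-1}$. Like $\mathrm{tr}(A D^2 u)$, this operator annihilates at $x$ the functions that are linear in normal coordinates.
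\item On a symmetric space, for any $\sigma$, the operator \eqref{eq:pv} with $\nu_x$ invariant under the geodesic symmetry at $x$. Here $\beta = 0$.
\end{enumerate}

The extremal operators are $\cM^+ u = \sup_{L \in \cL} Lu$ and $\cM^- u = \inf_{L \in \cL} Lu$. We let them act on $L^1_\sigma(M)$, the space of locally integrable Borel functions with $\int_{M \setminus B_1(x)} |u| \cK_x \, \d\mu < \infty$ for all $x$. Our solutions need only be continuous. Call $\xi \in T_xM$ a \emph{lower slope} of $u$ at $x$ if $u(z) \geq u(x) + \ip{\xi}{\log_x z} - C d_x(z)^2$ near $x$ for some $C$. Replacing $\nabla u(x)$ by $\xi$ in \eqref{eq:operator} then defines $L(u,\xi)(x) \in (-\infty, \infty]$. We write $\cM^- u \leq C_0$ in an open set $\Omega$ if
\begin{equation*}
\inf_{L \in \cL} L(u,\xi)(x) \leq C_0 \quad \text{for all } x \in \Omega \text{ and all lower slopes } \xi \text{ of } u \text{ at } x,
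\end{equation*}
and $\cM^+ u \geq -C_0$ if $\cM^-(-u) \leq C_0$. These are the viscosity inequalities in pointwise form (compare \cite[Lemma 3.3]{CS09}). For $u \in C^2(\Omega)$ they have their classical meaning.

\subsection{Main results}

A constant is called \emph{universal} if it depends only on $n$, $\lambda$, $\Lambda$, $\beta$, and $\sigma_0$. Throughout, $C_0 \geq 0$.

\begin{theorem}[Harnack inequality] \label{thm:Harnack}
Let $z_0 \in M$ and $0<R<\infty$ be arbitrary. Let $u \in C(B_{2R}(z_0)) \cap L^1_\sigma(M)$ be nonnegative on $M$ and satisfy
\begin{equation} \label{eq:main}
\cM^- u \leq C_0 \quad \text{and} \quad \cM^+ u \geq -C_0 \quad \text{in } B_{2R}(z_0).
\end{equation}
Then, with a universal constant $C$,
\begin{equation*}
\sup_{B_R(z_0)} u \leq C \Big( \inf_{B_R(z_0)} u + C_0 R^\sigma \Big).
\end{equation*}
\end{theorem}

\begin{theorem}[H\"older estimates] \label{thm:Holder}
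Let $z_0 \in M$ and $0<R<\infty$ be arbitrary, and let $u \in C(B_{2R}(z_0))$ be bounded on $M$ and satisfy \eqref{eq:main}. Then, with universal constants $\alpha \in (0,1)$ and $C$,
\begin{equation*}
|u(x) - u(y)| \leq C \Big( \frac{d(x,y)}{R} \Big)^\alpha \big( \| u \|_{L^\infty(M)} + C_0 R^\sigma \big) \quad \text{for } x, y \in \overline{B_R(z_0)}.
\end{equation*}
\end{theorem}

Applying Theorem \ref{thm:Harnack} to $u - \inf_M u$ and letting $R \to \infty$ gives a Liouville theorem.

\begin{corollary}
Let $u \in C(M) \cap L^1_\sigma(M)$ be bounded from below. If $\cM^- u \leq 0$ and $\cM^+ u \geq 0$ in $M$ for the class $\cL(\lambda, \Lambda, \beta, \infty)$, then $u$ is constant.
\end{corollary}

We turn to the class $\cL_0$. For a length $\iota \in [0,R]$, put
\begin{equation*}
\Theta = \Theta(\sigma, \iota/R) := (2-\sigma) \int_{\iota/R}^1 s^{-\sigma} \, \d s.
\end{equation*}

\begin{theorem}[Locally symmetric kernels] \label{thm:L0}
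For $u \in C^2(B_{2R}(z_0)) \cap L^\infty(M)$, Theorems \ref{thm:Harnack} and \ref{thm:Holder} hold with $\cL_0$ in place of $\cL$ in each of the following cases.
\begin{enumerate}[(i)]
\item Every $x \in B_{2R}(z_0)$ satisfies $\inj(x) \geq \iota$ and $\Sect \leq \iota^{-2}$ in $B_\iota(x)$ (no condition if $\iota = 0$), and $\Theta \leq \Theta_0 < \infty$. The constants depend only on $n$, $\lambda$, $\Lambda$, $\sigma_0$, and $\Theta_0$.
\item $2R < \inj(z_0) \land \pi/\sqrt{K}$, where $K$ is the supremum of $\Sect$ in $B_{2R}(z_0)$. The constants depend only on $n$, $\lambda$, $\Lambda$, and $\sigma_0$.
\end{enumerate}
\end{theorem}

Case (ii) contains \cite[Theorems 1.1 and 1.2]{KKL22}. Those theorems assume in addition that $V(x,r) \geq a_1 (r/s)^n V(x,s)$ for $s \leq r$ and that $V(x,r) \leq a_2 V(x',r)$, for radii below the injectivity radii, and their constants depend on $a_1$ and $a_2$. Case (i) goes beyond the injectivity radius. For $\sigma < 1$ it covers all balls in all manifolds with $\Sect \geq 0$, with $\iota = 0$. For $\sigma \geq 3/2$ it covers $R \leq \iota (2-\sigma)^{-1/(\sigma-1)}$ with $\Theta_0 = 2$, a range that exhausts $(0,\infty)$ as $\sigma \to 2$.

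Neither the bound on $\Theta$ nor the curvature hypothesis can be relaxed in the natural way.

\begin{theorem}[Optimality] \label{thm:optimal}
\leavevmode
\begin{enumerate}[(i)]
\item Let $\lambda < \Lambda$, and let $M = \R \times (\R/2\mathbb{Z})^{n-1}$ be the flat cylinder, with coordinates $(t,y)$, $z_0 = (0,0)$, and $\iota = 1 \leq R$. Let $\varphi \in C^\infty(\R)$ be positive and bounded, with $\varphi' > 0$ and $\varphi''$ bounded. There is $\Theta_1 = \Theta_1(\varphi, n, \lambda, \Lambda, \sigma_0)$ such that, whenever $\Theta \geq \Theta_1$, the function $u = \varphi(t/R)$ solves $Lu = 0$ in $B_{2R}(z_0)$ for some $L \in \cL_0$.
\item There are a complete $10$-dimensional manifold with $\Ric > 0$ and constants $\lambda$, $\Lambda$, $\beta$ for which no single $C$ makes the inequality of Theorem \ref{thm:Harnack} true for all $R > 0$ and $\sigma \in [3/2, 2)$.
\end{enumerate}
\end{theorem}

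Since $\varphi$ is essentially arbitrary, (i) shows that on the cylinder the Harnack and H\"older estimates for $\cL_0$ are uniform over a set of pairs $(\sigma, R)$ with $\sigma \geq \sigma_0$ and $R \geq 1$ if and only if $\Theta$ is bounded on that set. In particular, for $\lambda<\Lambda$, \emph{the global Harnack inequality for $\cL_0$ holds on all manifolds with $\Sect \geq 0$ exactly when $\sigma < 1$}. It also follows that \eqref{eq:drift} cannot be dropped. One question is left open: we do not know whether the single operator \eqref{eq:pv} with $\nu_x = \cK_x$ and $\sigma \geq 1$ satisfies a global Harnack inequality on every such manifold.

We comment on the proof. For $\sigma$ away from $2$, one can argue with long jumps alone, as in \cite{BL02, Sil06}. The difficulty is to be uniform as $\sigma \to 2$ in a ball that may be collapsed. In \cite{KKL22}, following \cite{Cab97}, a supersolution is touched by paraboloids $-d_y^2$, and the volume of the set of vertices $y$ is compared with the volume of small balls around the contact points. This step uses the upper curvature bound and both volume hypotheses. We touch instead with linear combinations of $k$ distance functions that form a strainer in the sense of Burago, Gromov, and Perelman \cite{BGP92}. The resulting ABP-type estimate says that a sublevel set has a large projection to $\R^k$. On a fiber of the projection that is not a single point, there is a strainer of rank $k+1$ at a smaller scale. Since the rank cannot exceed $n$, a finite induction gives an estimate in measure.

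Several ingredients are borrowed. The choice of a good radius at a contact point, and the passage from the estimate in measure to the main theorems, follow \cite{CS09}. Lemma \ref{lem:rank} is a version of an argument in \cite{BGP92}. Lemma \ref{lem:density} uses the idea of Allard's strong constancy lemma \cite{All86}; see also \cite{DR16, BW25}. The metric in Theorem \ref{thm:optimal} (ii) is of the type constructed by Nabonnand \cite{Nab80} and Wei \cite{Wei88}.

\subsection{Outline}

Section \ref{sec:preliminaries} collects comparison results, estimates for the kernel, and the facts about strainers. The ABP-type estimate is proved in Section \ref{sec:ABP}, and Section \ref{sec:barrier} contains a barrier argument. In Section \ref{sec:Leps} we carry out the induction on the rank and deduce the $L^\varepsilon$-estimate. Theorems \ref{thm:Harnack} and \ref{thm:Holder} are proved in Sections \ref{sec:Harnack} and \ref{sec:Holder}, and Theorems \ref{thm:L0} and \ref{thm:optimal} in Section \ref{sec:L0}.

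\section{Preliminaries} \label{sec:preliminaries}

We use three standard comparison theorems; see \cite{Pet16}. The Bishop--Gromov theorem gives
\begin{equation} \label{eq:VD} \tag{VD}
V(x,r) \leq (r/s)^n V(x,s), \quad 0 < s \leq r.
\end{equation}
The Laplacian comparison theorem gives $\Delta d_y \leq (n-1)/d_y$ in the sense of distributions on $M \setminus \{y\}$. Finally, let $\theta \in T_xM$ be the unit initial vector of a minimizing geodesic from $x$ to $y$. Toponogov's hinge theorem states that, for every $\xi \in T_xM$,
\begin{equation} \label{eq:hinge}
d_y(\exp_x \xi)^2 \leq |d_y(x) \theta - \xi|^2 = d_y(x)^2 - 2 d_y(x) \ip{\theta}{\xi} + |\xi|^2.
\end{equation}
For $x \neq y$ this implies
\begin{equation} \label{eq:hinge2}
d_y(\exp_x \xi) \leq d_y(x) - \ip{\theta}{\xi} + \frac{|\xi|^2}{2 d_y(x)}.
\end{equation}
For almost every $x$ we have $\theta = -\nabla d_y(x)$. We also use Vitali's covering lemma, in $M$ and in $\R^k$: a family of balls with bounded radii has a countable disjoint subfamily whose fivefold enlargements cover the union of the family.

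\begin{lemma} \label{lem:kernel}
Let $F \geq 0$ and $w \geq 0$ be Borel functions on $(0,\infty)$ and on $M$, respectively.
\begin{enumerate}[(i)]
\item $\displaystyle \int_M F(d_x) \cK_x \, \d\mu \leq n(2-\sigma) \int_0^\infty F(t) t^{-1-\sigma} \, \d t$.
\item $\displaystyle \int_{B_r(x)} w \cK_x \, \d\mu \geq \sigma (2-\sigma) \int_0^r \bigg( \frac{1}{V(x,t)} \int_{B_t(x)} w \, \d\mu \bigg) t^{-1-\sigma} \, \d t$.
\item If $d(x,x') \leq A d_x(z)$, then $\cK_x(z) \leq (1+2A)^{n+2} \cK_{x'}(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:VD}, $V(x,\cdot)$ is locally Lipschitz and $\partial_t V \leq nV/t$, which gives (i). Part (ii) follows from Fubini's theorem and the inequality $\sigma \int_s^r V(x,t)^{-1} t^{-1-\sigma} \, \d t \leq V(x,s)^{-1} s^{-\sigma}$. For (iii), note that $d_{x'}(z) \leq (1+A) d_x(z)$ and $V(x', d_{x'}(z)) \leq V(x, (1+2A) d_x(z))$, and use \eqref{eq:VD}.
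\end{proof}

We say that $u$ is a \emph{supersolution in a ball $B$ with right hand side $C_0$} if the radius of $B$ is at most $R$, $u \in C(B) \cap L^1_\sigma(M)$, and $\cM^- u \leq C_0$ in $B$. Replacing $g$ by $r^{-2} g$ and $L$ by $r^\sigma L$ preserves the condition $\Sect \geq 0$ and turns $\cL(\lambda, \Lambda, \beta, R)$ into $\cL(\lambda, \Lambda, \beta, R/r)$. We may therefore normalize one radius in each proof. The letters $C$ and $c$ denote positive universal constants unless stated otherwise.

The next lemma is the only place where \eqref{eq:drift} is used.

\begin{lemma} \label{lem:contact}
Let $R \geq 1$, let $u \geq 0$ on $M$, and let $\cM^- u \leq C_0$ near $x$. Suppose that
\begin{equation*}
u(z) \geq u(x) + \ip{\xi}{\log_x z} + w(z) - A d_x(z)^2
\end{equation*}
for all $z \in B_1(x)$ off the cut locus of $x$, where $w \geq 0$ and $|\xi| \leq A$. Then
\begin{equation*}
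\int_{B_1(x)} w \cK_x \, \d\mu + \int_{M \setminus B_1(x)} u \cK_x \, \d\mu \leq C (C_0 + A + u(x)).
\end{equation*}
\end{lemma}

\begin{proof}
Let $I$ be the left hand side. The vector $\xi$ is a lower slope at $x$. By \eqref{eq:operator} with $r = 1$, \eqref{eq:drift}, and Lemma \ref{lem:kernel} (i), every $L \in \cL$ satisfies
\begin{equation*}
L(u,\xi)(x) \geq \lambda I - n \Lambda A - \frac{2n\Lambda}{\sigma_0} u(x) - \beta A.
\end{equation*}
Take the infimum over $L$.
\end{proof}

We also record the effect of a truncation. If $v$ is a supersolution in $B_r(y)$ with right hand side $C_0$, and $v \geq 0$ in $B_r(y)$, then $L(v_+,\xi) = L(v,\xi) + \int v_- \nu_x \, \d\mu$ in that ball. Hence
\begin{equation} \label{eq:truncation}
\cM^- v_+ \leq C_0 + \Lambda \sup_{x \in B_{r/2}(y)} \int_{M \setminus B_r(y)} v_- \cK_x \, \d\mu \quad \text{in } B_{r/2}(y).
\end{equation}

We end the section with strainers. Let $k \geq 0$ and $0 < \delta \leq 1/(2n)$. A \emph{$(k,\delta)$-strainer} for the ball $B = B_r(x)$ is a collection of points $p_1, q_1, \dots, p_k, q_k$, at distance at least $r/\delta$ from $B$, such that almost everywhere in $B$
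\begin{equation*}
|\nabla d_{p_i} + \nabla d_{q_i}| \leq \delta \quad \text{and} \quad |\ip{\nabla d_{p_i}}{\nabla d_{p_j}}| \leq \delta \quad (i \neq j).
\end{equation*}
Its \emph{strainer map} is $\Phi = (d_{p_1}, \dots, d_{p_k}) : M \to \R^k$. Every ball has a $(0,\delta)$-strainer, with constant $\Phi$. A strainer for $B$ is also one for any ball of smaller radius contained in $B$. If $k \leq n+1$, the Gram matrix of the vectors $\nabla d_{p_i}$ is strictly diagonally dominant, so these vectors are independent almost everywhere in $B$. In particular, \emph{there is no strainer of rank $n+1$}.

\begin{lemma} \label{lem:rank}
Let $0 < \delta \leq 1/(2n)$ and $\eta = (\delta/20)^2$. Suppose that $B_r(x)$ has a $(k,\eta)$-strainer with map $\Phi$. Let $z, z' \in B_{r/4}(x)$ satisfy $\Phi(z) = \Phi(z')$ and $\ell := d(z,z') > 0$, and let $m$ be the midpoint of a minimizing geodesic from $z$ to $z'$. Then $B_{\eta\ell}(m)$ has a $(k+1,\delta)$-strainer.
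\end{lemma}

\begin{proof}
We add the pair $p_{k+1} = z$, $q_{k+1} = z'$. Since $\ell \leq r/2$, the geodesic and the ball $B_{\eta\ell}(m)$ lie in $B_r(x)$, and all $2k+2$ points are at distance at least $\eta\ell/\delta$ from $B_{\eta\ell}(m)$. Let $y \in B_{\eta\ell}(m)$ lie off the cut loci of these points, and put $a = d_z(y)$, $a' = d_{z'}(y)$. Then $a, a' \geq \ell/4$ and $a + a' \leq (1+2\eta)\ell$. All gradients below are evaluated at $y$. By \eqref{eq:hinge},
\begin{equation*}
\ell^2 \leq |a \nabla d_z - a' \nabla d_{z'}|^2 = (a+a')^2 - a a' |\nabla d_z + \nabla d_{z'}|^2,
\end{equation*}
and so $|\nabla d_z + \nabla d_{z'}| \leq 9 \sqrt{\eta} \leq \delta$.

Fix $i \leq k$ and write $f = d_{p_i}$, $\tilde f = d_{q_i}$. Applying \eqref{eq:hinge2} at $m$ in the two directions of the geodesic gives $\tilde f(z) + \tilde f(z') - 2\tilde f(m) \leq \eta \ell$. The function $f + \tilde f$ is $\eta$-Lipschitz along the geodesic. Therefore $f(z) + f(z') - 2f(m) \geq -2\eta\ell$. Since $f(z) = f(z')$, we obtain
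\begin{equation*}
f(z) = f(z') \geq f(m) - \eta\ell \geq f(y) - 2\eta\ell.
\end{equation*}
On the other hand, \eqref{eq:hinge2} at $y$ gives $f(z) \leq f(y) - a \ip{\nabla f}{\nabla d_z} + \eta a$. Thus $\ip{\nabla f}{\nabla d_z} \leq 9\eta$, and in the same way $\ip{\nabla f}{\nabla d_{z'}} \leq 9\eta$. Combined with the bound on $\nabla d_z + \nabla d_{z'}$, this yields $|\ip{\nabla f}{\nabla d_z}| \leq 9\eta + 9\sqrt{\eta} \leq \delta$.
\end{proof}

\section{An ABP-type estimate} \label{sec:ABP}

We write $|A|$ for the Lebesgue measure of $A \subset \R^k$, and $Q_r(\zeta)$ for the open cube with center $\zeta$ and side $2r$. Note that $\Phi(B_r(x)) \subset Q_r(\Phi(x))$. The goal of this section is the following estimate for the projection of a sublevel set.

\begin{lemma} \label{lem:ABP}
There are universal constants $\delta_\ast, \vartheta_\ast > 0$ and $M_\ast > 1$ with the following property. Let $1 \leq k \leq n$, and let $B_3(x_0)$ have a $(k,\delta_\ast)$-strainer with map $\Phi$. Let $u \geq 0$ on $M$ be a supersolution in $B_3(x_0)$ with right hand side $1$, and let $\inf_{B_1(x_0)} u \leq 1$. Then
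\begin{equation*}
\big| \Phi \big( \{ u \leq M_\ast \} \cap B_3(x_0) \big) \big| \geq \vartheta_\ast.
\end{equation*}
\end{lemma}

The proof requires a comparison between $\mu$ and the Lebesgue measure through $\Phi$, which holds however collapsed the ball is. From now on, $N := 3n+3$.

\begin{lemma} \label{lem:density}
For every $\vartheta \in (0,1)$ there is $\delta(\vartheta) > 0$, depending only on $n$ and $\vartheta$, with the following property. Let $1 \leq k \leq n$, and let $B_{Nr}(x)$ have a $(k,\delta(\vartheta))$-strainer with map $\Phi$. If $A \subset Q_r(\Phi(x))$ is a Borel set and $|A| \geq \vartheta r^k$, then
\begin{equation*}
\mu \big( \Phi^{-1}(A) \cap B_{Nr}(x) \big) \geq 4^{-n-3} \vartheta \, V(x,r).
\end{equation*}
\end{lemma}

\begin{proof}
Let $r = 1$ and write $\delta$ for the parameter of the strainer. Subtracting a constant from $\Phi$ and multiplying $\mu$ by a constant, we assume that $\Phi(x) = 0$ and $V(x,1) = 1$. Then $V(x,N) \leq N^n$. Put $f_i = d_{p_i}$ and $\varepsilon_{ij} = \delta_{ij} - \ip{\nabla f_i}{\nabla f_j}$, so that $|\varepsilon_{ij}| \leq \delta$ almost everywhere in $B_N(x)$. In this proof $C$ depends only on $n$, and repeated indices are summed.

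\emph{Step 1: integration by parts.} By Laplacian comparison, $\omega_i := n\delta \mu - \Delta f_i$ is a nonnegative measure near $\overline{B_N(x)}$, and $\Delta d_{q_i} \leq n\delta$ there. With $\phi = 1 \land (N - d_x)_+$ we find
\begin{align*}
\int \phi \, \d\omega_i
&= n\delta \int \phi \, \d\mu + \int \ip{\nabla \phi}{\nabla f_i + \nabla d_{q_i}} \, \d\mu - \int \ip{\nabla \phi}{\nabla d_{q_i}} \, \d\mu \\
&\leq 2n\delta \int \phi \, \d\mu + \delta \int |\nabla \phi| \, \d\mu \leq C\delta.
\end{align*}
Hence the measure $\Delta f_i$ has total variation at most $C\delta$ on $\{ d_x \leq N-1 \}$. For $s \in [0,1]$ define
\begin{equation*}
\chi_s = 1 \land (2 + 3ks - d_x)_+ .
\end{equation*}
This function is supported in $\{ d_x \leq N-1 \}$, equals $1$ in $B_1(x)$, and satisfies $\partial_s \chi_s = 3k |\nabla \chi_s|$ almost everywhere. Testing $\Delta f_i$ with $\psi(\Phi) \chi_s$, where $\psi \in C^1(\R^k)$, we obtain
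\begin{equation} \label{eq:parts}
\int \partial_i \psi(\Phi) \chi_s \, \d\mu = \int \partial_j \psi(\Phi) \varepsilon_{ij} \chi_s \, \d\mu - \int \psi(\Phi) \ip{\nabla \chi_s}{\nabla f_i} \, \d\mu - \int \psi(\Phi) \chi_s \, \d(\Delta f_i).
\end{equation}

\emph{Step 2: the projected density is close to its mollification.} Since $D\Phi$ has rank $k$ almost everywhere in $B_N(x)$, the coarea formula shows that the push-forwards of $\chi_1 \mu$ and $\varepsilon_{ij} \chi_1 \mu$ by $\Phi$ have densities $h \geq 0$ and $X_{ij}$. These are compactly supported, and $\| X_{ij} \|_{L^1} \leq C\delta$. For $s=1$, identity \eqref{eq:parts} reads
\begin{equation*}
\partial_i h = \partial_j X_{ij} + m_i \quad \text{in } \mathcal{D}'(\R^k),
\end{equation*}
where $m_i$ is a measure of total variation at most $C$. Let $P_t$ be the heat semigroup on $\R^k$, with kernel $G_t$, and let $T_{ij} = \partial_i \partial_j \Delta^{-1}$ on $\R^k$. Then
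\begin{equation*}
h - P_\tau h = -\int_0^\tau \Delta P_t h \, \d t = T_{ij} (X_{ij} - P_\tau X_{ij}) - \int_0^\tau \partial_i P_t m_i \, \d t .
\end{equation*}
The last term has $L^1$-norm at most $C\sqrt{\tau}$, because $\| \nabla G_t \|_{L^1} \leq C t^{-1/2}$. The operators $T_{ij}$ satisfy the Calder\'on--Zygmund weak type estimate $|\{ |T_{ij} X| > a \}| \leq C \|X\|_{L^1}/a$ for $X \in L^1 \cap L^2$; see \cite[Chapter II]{Ste70}. Applying $P_\epsilon$ to the identity, using this estimate, and letting $\epsilon \to 0$, we get
\begin{equation} \label{eq:weak}
\big| \{ |h - P_\tau h| > 4^{-n-2} \} \big| \leq C(\delta + \sqrt{\tau}).
\end{equation}
Fix $\tau = \tau(n,\vartheta)$ so small that $C\sqrt{\tau} \leq \vartheta/4$ and $\int_{Q_1(0)} G_\tau \geq 1/2$.

\emph{Step 3: the mollification is bounded from below.} Let $\zeta \in Q_1(0)$ and $\zeta_0 \in Q_2(0)$, so that $|\zeta - \zeta_0|_1 \leq 3k$. Put $\zeta_s = \zeta_0 + s(\zeta - \zeta_0)$ and
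\begin{equation*}
F(s) = \int G_\tau(\Phi - \zeta_s) \chi_s \, \d\mu.
\end{equation*}
The function $F$ is Lipschitz. Use \eqref{eq:parts} with $\psi = G_\tau(\cdot - \zeta_s)$. The first and the last terms on its right hand side are bounded by $C_\tau \delta$, where $C_\tau$ depends only on $n$ and $\tau$. Hence, for almost every $s$,
\begin{align*}
F'(s) &= -(\zeta - \zeta_0)_i \int \partial_i \psi(\Phi) \chi_s \, \d\mu + 3k \int \psi(\Phi) |\nabla \chi_s| \, \d\mu \\
&\geq (3k - |\zeta - \zeta_0|_1) \int \psi(\Phi) |\nabla \chi_s| \, \d\mu - C_\tau \delta \geq -C_\tau \delta.
\end{align*}
It follows that
\begin{equation*}
P_\tau h(\zeta) = F(1) \geq \int_{B_1(x)} G_\tau(\Phi - \zeta_0) \, \d\mu - C_\tau \delta.
\end{equation*}
We average over $\zeta_0 \in Q_2(0)$. Since $\Phi(B_1(x)) \subset Q_1(0)$, the result is $P_\tau h(\zeta) \geq \frac12 4^{-k} - C_\tau \delta$.

Now choose $\delta$ so small that $C_\tau \delta \leq 4^{-n-1}$, and $C\delta \leq \vartheta/4$ in \eqref{eq:weak}. Then $P_\tau h \geq 4^{-n-1}$ in $Q_1(0)$, and so $h \geq 4^{-n-2}$ on a subset of $A$ of measure at least $\vartheta/2$. Since $\mu(\Phi^{-1}(A) \cap B_N(x)) \geq \int_A h$, the lemma follows.
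\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ABP}]
Let $\vartheta = 20^{-n}$ and $\delta_\ast = \delta(\vartheta)$. Subtracting a constant, we assume that $\Phi(x_0) = 0$. For $a \in [0,1]^k$ consider
\begin{equation*}
\varphi_a = 2n \, d_{x_0}^2 + a \cdot \Phi.
\end{equation*}
Since $|a \cdot \Phi| \leq n d_{x_0}$, we have $u + \varphi_a \geq 6n$ outside $B_2(x_0)$, while $\inf_{B_1(x_0)} (u + \varphi_a) \leq 4n$. Thus $u + \varphi_a$ attains its minimum over $M$ at some $x_a \in B_2(x_0)$. Put
\begin{equation*}
w_a = u + \varphi_a - (u + \varphi_a)(x_a) \geq 0, \qquad \zeta_a = \Phi(x_a).
\end{equation*}
In $B_3(x_0)$ we have $u \leq w_a + 7n$. By \eqref{eq:hinge} and \eqref{eq:hinge2}, there is $\xi \in T_{x_a}M$ with $|\xi| \leq 9n$ such that $\varphi_a(z) \leq \varphi_a(x_a) - \ip{\xi}{\log_{x_a} z} + 3n \, d_{x_a}(z)^2$. So Lemma \ref{lem:contact} applies with $w = w_a$. Together with Lemma \ref{lem:kernel} (ii), it gives
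\begin{equation*}
\int_0^1 \bigg( \frac{1}{t^2 V(x_a,t)} \int_{B_t(x_a)} w_a \, \d\mu \bigg) (2-\sigma) t^{1-\sigma} \, \d t \leq C.
\end{equation*}
The measure $(2-\sigma) t^{1-\sigma} \d t$ is a probability measure on $(0,1)$. Hence there is $r_a \in (0,1/N)$ such that the average of $w_a$ over $B_{Nr_a}(x_a)$ is at most $C r_a^2$. Let
\begin{equation*}
S_a = \{ z \in B_{Nr_a}(x_a) : w_a(z) \leq C_1 r_a^2 \}.
\end{equation*}
This set is $\sigma$-compact, so $\Phi(S_a)$ is a Borel set. By Chebyshev's inequality and \eqref{eq:VD}, we can fix a universal $C_1 \geq 1$ such that $\mu(B_{Nr_a}(x_a) \setminus S_a) < 4^{-n-3} \vartheta V(x_a, r_a)$. Lemma \ref{lem:density} then shows that $|Q_{r_a}(\zeta_a) \setminus \Phi(S_a)| < \vartheta r_a^k$. By the choice of $\vartheta$,
\begin{equation} \label{eq:half}
|Q \cap \Phi(S_a)| \geq \tfrac12 |Q| \quad \text{for every cube } Q = Q_{r_a/20}(\zeta) \subset Q_{r_a}(\zeta_a).
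\end{equation}

We claim that, for all $a, a' \in [0,1]^k$,
\begin{equation} \label{eq:slopes}
\zeta_{a'} \in Q_{r_a/4}(\zeta_a) \quad \Longrightarrow \quad |a' - a|_1 \leq 3 C_1 r_a.
\end{equation}
Let $e \in \{-1,1\}^k$ satisfy $e \cdot (a'-a) = |a'-a|_1$. By \eqref{eq:half}, there is $z \in S_a$ with $\Phi(z) \in Q_{r_a/20}(\zeta_{a'} - \frac12 r_a e)$. Since $w_{a'} \geq 0 = w_{a'}(x_{a'})$ and $w_a \geq 0$,
\begin{equation*}
0 \leq w_{a'}(z) - w_{a'}(x_{a'}) = w_a(z) - w_a(x_{a'}) + (a'-a) \cdot (\Phi(z) - \zeta_{a'}) \leq C_1 r_a^2 - \frac{r_a}{3} |a'-a|_1.
\end{equation*}
This proves \eqref{eq:slopes}.

By Vitali's lemma, there are parameters $a_j$ such that the cubes $Q_{r_{a_j}/20}(\zeta_{a_j})$ are disjoint and the cubes $Q_{r_{a_j}/4}(\zeta_{a_j})$ cover all the points $\zeta_a$. By \eqref{eq:slopes}, the sets $\{ |a - a_j|_1 \leq 3C_1 r_{a_j} \}$ cover $[0,1]^k$, so that $\sum_j (6 C_1 r_{a_j})^k \geq 1$. With $M_\ast = C_1 + 7n$, each $S_a$ is contained in $\{ u \leq M_\ast \} \cap B_3(x_0)$. Therefore \eqref{eq:half} gives
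\begin{equation*}
\big| \Phi( \{ u \leq M_\ast \} \cap B_3(x_0) ) \big| \geq \frac12 \sum_j \Big( \frac{r_{a_j}}{10} \Big)^k \geq \frac12 (60 C_1)^{-n} =: \vartheta_\ast. \qedhere
\end{equation*}
\end{proof}

\section{A barrier function} \label{sec:barrier}

A strainer of higher rank is available only on a small ball, so we need to know that a supersolution also takes a small value in that ball. An exponential barrier shows this for all $\sigma \in [\sigma_0,2)$ at once. It uses only the upper bound \eqref{eq:hinge2}, which is valid on the cut locus too.

\begin{lemma} \label{lem:barrier}
Let $\kappa \in (0,1)$, and let $u \geq 0$ on $M$ be a supersolution in $B_{3r}(y)$ with right hand side $C_0$. Then
\begin{equation*}
\inf_{B_{\kappa r}(y)} u \leq C_\kappa \Big( \inf_{B_r(y)} u + C_0 r^\sigma \Big),
\end{equation*}
where $C_\kappa$ depends only on $\kappa$ and on universal constants.
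\end{lemma}

\begin{proof}
Let $r = 1$ and $m = \inf_{B_\kappa(y)} u$. We may assume that $m > 0$. For $\alpha \geq 1$ to be chosen, put $v = m (e^{-\alpha d_y} - e^{-2\alpha})$. If $u \geq v$ on $M$, then $\inf_{B_1(y)} u \geq m(e^{-\alpha} - e^{-2\alpha})$, and we are done.

Otherwise, since $u \geq v$ in $B_\kappa(y)$ and outside $B_2(y)$, the function $u - v$ attains a negative minimum over $M$ at a point $x$ with $\kappa \leq d_y(x) < 2$. Put $E = m e^{-\alpha d_y(x)}$, so that $u(x) \leq E$, and put $s(z) = d_y(x) - d_y(z)$. Let $\theta$ be the initial vector of a minimizing geodesic $\gamma$ from $x$ to $y$, parametrized by arc length. From $e^t - 1 \geq t + t_+^2/2$ and \eqref{eq:hinge2} we get
\begin{equation*}
u(z) - u(x) \geq E (e^{\alpha s(z)} - 1) \geq \alpha E \ip{\theta}{\log_x z} + \frac{\alpha^2 E}{2} s_+(z)^2 - \frac{\alpha E}{2\kappa} d_x(z)^2.
\end{equation*}
Thus Lemma \ref{lem:contact} gives
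\begin{equation} \label{eq:barrier}
\alpha^2 E \int_{B_1(x)} s_+^2 \cK_x \, \d\mu \leq C \Big( C_0 + \frac{\alpha E}{\kappa} \Big).
\end{equation}
For $t \leq \kappa$, the ball $B_{t/4}(\gamma(t/2))$ lies in $B_t(x)$, and $s \geq t/4$ in it. By \eqref{eq:VD}, its measure is at least $6^{-n} V(x,t)$. Hence, by Lemma \ref{lem:kernel} (ii),
\begin{equation*}
\int_{B_1(x)} s_+^2 \cK_x \, \d\mu \geq c (2-\sigma) \int_0^\kappa t^{1-\sigma} \, \d t \geq c \kappa^2.
\end{equation*}
If $\alpha$ is a large universal multiple of $\kappa^{-3}$, the last term in \eqref{eq:barrier} is absorbed and we obtain $E \leq C C_0$. Therefore $m \leq C e^{2\alpha} C_0$.
\end{proof}

\section{\texorpdfstring{$L^\varepsilon$}{L-epsilon}-estimate} \label{sec:Leps}

We first pass from a bound at one point to a bound in measure. We need the next lemma only for $k = 0$, where the assumption on the strainer is void. Let $H := 24N$.

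\begin{lemma} \label{lem:induction}
For each $k \in \{0, \dots, n+1\}$ there are universal constants $\delta_k \in (0, 1/(2n)]$, $M_k \geq 1$, and $c_k > 0$ with the following property. Let $B_{Hr}(x)$ have a $(k,\delta_k)$-strainer. Let $u \geq 0$ on $M$ be a supersolution in $B_{Hr}(x)$ with right hand side $r^{-\sigma}$, and let $\inf_{B_r(x)} u \leq 1$. Then
\begin{equation*}
\mu( \{ u \leq M_k \} \cap B_{Hr}(x) ) \geq c_k V(x,r).
\end{equation*}
\end{lemma}

\begin{proof}
We argue by downward induction. For $k = n+1$ there is no strainer, so the statement holds with $\delta_{n+1} = 1/(2n)$ and $M_{n+1} = c_{n+1} = 1$. Let $k \leq n$, and assume the statement for $k+1$. Put
\begin{equation*}
\eta = (\delta_{k+1}/20)^2 \quad \text{and} \quad \delta_k = \eta \land \delta_\ast \land \delta(3^{-n} \vartheta_\ast).
\end{equation*}
Let $r = 1$, let $\Phi$ be the strainer map, and define
\begin{equation*}
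E = \{ u \leq M_\ast \} \cap B_3(x), \qquad F = \Phi^{-1}(\Phi(E)) \cap B_{3N}(x).
\end{equation*}
Then
\begin{equation} \label{eq:F}
\mu(F) \geq c V(x,1).
\end{equation}
Indeed, if $k = 0$, then $E \neq \emptyset$ and $F = B_{3N}(x)$. If $k \geq 1$, then $\Phi(E) \subset Q_3(\Phi(x))$ is a Borel set with $|\Phi(E)| \geq \vartheta_\ast$ by Lemma \ref{lem:ABP}, and Lemma \ref{lem:density} applies with $r=3$.

Let $z' \in F \setminus E$, and choose $z \in E$ with $\Phi(z) = \Phi(z')$. Then $0 < \ell := d(z,z') < 6N$. Let $m$ be the midpoint of a minimizing geodesic from $z$ to $z'$. By Lemma \ref{lem:rank}, the ball $B_{\eta\ell}(m)$ has a $(k+1, \delta_{k+1})$-strainer. Put $\rho = \eta\ell/H \leq 1$. We have $B_{3\ell}(m) \subset B_H(x)$, $z \in B_\ell(m)$, and $u(z) \leq M_\ast$. So Lemma \ref{lem:barrier} with $\kappa = \eta/H$ gives a universal $M' \geq M_\ast$ such that $\inf_{B_\rho(m)} u \leq M'$. Now apply the induction hypothesis to $u/M'$ in $B_{H\rho}(m) = B_{\eta\ell}(m)$. This ball is contained in $B_\ell(z') \cap B_H(x)$. With $M_k = M' M_{k+1}$ and $S = \{ u \leq M_k \} \cap B_H(x)$, we obtain
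\begin{equation*}
\mu(S \cap B_\ell(z')) \geq c_{k+1} V(m,\rho) \geq c V(m, 6\ell) \geq c V(z', 5\ell).
\end{equation*}
Vitali's lemma, applied to the balls $B_\ell(z')$, gives $\mu(F \setminus E) \leq C \mu(S)$. Since $E \subset S$, we conclude that $\mu(F) \leq C\mu(S)$, and \eqref{eq:F} completes the induction.
\end{proof}

\begin{corollary} \label{cor:growth}
Let $u \geq 0$ on $M$ be a supersolution in $B_{6r}(x)$ with right hand side $r^{-\sigma}$, and let $\inf_{B_{2r}(x)} u \leq 1$. Then, for a universal $T > 1$,
\begin{equation*}
\mu( \{ u \leq T \} \cap B_{r/4}(x) ) \geq c V(x,r).
\end{equation*}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:barrier}, the infimum of $u$ over $B_{r/(4H)}(x)$ is at most a universal $C > 1$. Apply Lemma \ref{lem:induction} with $k = 0$ and radius $r/(4H)$ to $u/C$, and use \eqref{eq:VD}.
\end{proof}

\begin{lemma} \label{lem:Leps}
There is a universal $\varepsilon \in (0,1)$ such that, if $u \geq 0$ on $M$ is a supersolution in $B_{13r}(x_0)$ with right hand side $C_0$, then for all $t > 0$
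\begin{equation*}
\mu( \{ u > t \} \cap B_r(x_0) ) \leq C t^{-\varepsilon} \Big( \inf_{B_r(x_0)} u + C_0 r^\sigma \Big)^\varepsilon V(x_0,r).
\end{equation*}
\end{lemma}

\begin{proof}
Let $r = 1$ and $B = B_1(x_0)$. By homogeneity, it suffices to prove the bound $C t^{-\varepsilon} \mu(B)$ when $\inf_B u < 1$ and $C_0 \leq 1/4$. For $j \geq 0$, the set $A_j = \{ u > T^j \} \cap B$ is open and different from $B$. Let $x \in A_j$ and $\rho = d(x, B \setminus A_j) \in (0,2)$. If $d(x,x_0) \geq \rho/2$, let $x'$ be the point at distance $\rho/2$ from $x$ on a minimizing geodesic to $x_0$. Otherwise let $x' = x_0$. In both cases
\begin{equation*}
B_{\rho/4}(x') \subset B_\rho(x) \cap B \subset A_j,
\end{equation*}
the ball $B_{2\rho}(x')$ meets $B \setminus A_j$, and $B_{6\rho}(x') \subset B_{13}(x_0)$. Since $C_0 \leq \rho^{-\sigma}$, Corollary \ref{cor:growth} applies to $u/T^j$ and gives
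\begin{equation*}
\mu( (A_j \setminus A_{j+1}) \cap B_\rho(x) ) \geq c V(x',\rho) \geq c 6^{-n} V(x, 5\rho).
\end{equation*}
By Vitali's lemma, $\mu(A_j) \leq C \mu(A_j \setminus A_{j+1})$. Hence $\mu(A_j) \leq (1-c)^j \mu(B)$ for a universal $c \in (0,1)$, which proves the bound.
\end{proof}

\begin{theorem}[Weak Harnack inequality]
Let $u \in C(B_{2R}(z_0)) \cap L^1_\sigma(M)$ be nonnegative on $M$, and let $\cM^- u \leq C_0$ in $B_{2R}(z_0)$. Then, with $p = \varepsilon/2$,
\begin{equation*}
\bigg( \frac{1}{V(z_0,R)} \int_{B_R(z_0)} u^p \, \d\mu \bigg)^{1/p} \leq C \Big( \inf_{B_R(z_0)} u + C_0 R^\sigma \Big).
\end{equation*}
\end{theorem}

\begin{proof}
Let $r = R/13$. If $x, x' \in B_R(z_0)$ and $d(x,x') \leq r$, Lemma \ref{lem:barrier} with radius $2r$ gives $\inf_{B_r(x)} u \leq C(\inf_{B_r(x')} u + C_0 R^\sigma)$. Any two points of $B_R(z_0)$ are joined through $z_0$ by at most $26$ such steps. So $\inf_{B_r(x)} u \leq C(\inf_{B_R(z_0)} u + C_0 R^\sigma)$ for all $x \in B_R(z_0)$. By \eqref{eq:VD}, a bounded number of the balls $B_r(x)$ cover $B_R(z_0)$, and each has measure at most $2^n V(z_0,R)$. Apply Lemma \ref{lem:Leps} in each of them and integrate in $t$.
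\end{proof}

\section{Harnack inequality} \label{sec:Harnack}

Theorem \ref{thm:Harnack} follows from the next lemma with $r = R/13$, because any two points of $B_R(z_0)$ are joined, within that ball, by at most $54$ steps of length less than $r/2$.

\begin{lemma}
Let $u \geq 0$ on $M$, and let $u$ and $-u$ be supersolutions in $B_{13r}(x_0)$ with right hand side $C_0$. Then $\sup_{B_{r/2}(x_0)} u \leq C (u(x_0) + C_0 r^\sigma)$.
\end{lemma}

\begin{proof}
We may assume that $r = 1$, $u(x_0) \leq 1$, and $C_0 \leq 1$.

We first bound the tail of $u$. The function $u + 2d_{x_0}^2$ attains its minimum $m \leq 1$ over $M$ at some $x_1 \in B_1(x_0)$. By \eqref{eq:hinge}, Lemma \ref{lem:contact} applies at $x_1$ with $w = u + 2d_{x_0}^2 - m$. Since $w \geq (u-1)_+$, it gives
\begin{equation} \label{eq:tail}
\int_M (u-1)_+ \cK_{x_1} \, \d\mu \leq C.
\end{equation}

Let $\gamma = (n+2)/\varepsilon$, and let $S$ be the maximum of $(1 - d_{x_0})^\gamma u$ on $\overline{B_1(x_0)}$. It suffices to show that $S \leq C$, so we assume that $S \geq 1$. Let the maximum be attained at $y$, and put
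\begin{equation*}
\rho = \tfrac12 (1 - d_{x_0}(y)), \qquad U = u(y) = S (2\rho)^{-\gamma} \geq 1.
\end{equation*}
For $\tau \in (0,1)$, let $\omega = (1 - \tau/2)^{-\gamma} - 1$. The function $v = (1+\omega) U - u$ is nonnegative in $B_{\tau\rho}(y) \subset B_1(x_0)$, and $v_- \leq (u-1)_+$ on $M$. If $x \in B_{\tau\rho/2}(y)$ and $z \notin B_{\tau\rho}(y)$, then $d(x,x_1) \leq 4 (\tau\rho)^{-1} d_x(z)$. Hence \eqref{eq:truncation}, Lemma \ref{lem:kernel} (iii), and \eqref{eq:tail} give
\begin{equation*}
\cM^- v_+ \leq C (\tau\rho)^{-n-2} \quad \text{in } B_{\tau\rho/2}(y).
\end{equation*}
Let $B = B_{\tau\rho/26}(y)$. Since $v(y) = \omega U$, Lemma \ref{lem:Leps} for $v_+$ yields
\begin{equation*}
\frac{\mu(\{ u < U/2 \} \cap B)}{\mu(B)} \leq \frac{\mu(\{ v_+ > U/2 \} \cap B)}{\mu(B)} \leq C \Big( \omega + \frac{(\tau\rho)^{-n-2}}{U} \Big)^\varepsilon \leq C \omega^\varepsilon + C \big( \tau^{n+2} S \big)^{-\varepsilon}.
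\end{equation*}
On the other hand, Lemma \ref{lem:Leps} for $u$ in $B_1(x_0)$ and \eqref{eq:VD} yield
\begin{equation*}
\frac{\mu(\{ u \geq U/2 \} \cap B)}{\mu(B)} \leq C U^{-\varepsilon} \frac{V(x_0,1)}{\mu(B)} \leq C U^{-\varepsilon} (\tau\rho)^{-n} \leq C \tau^{-n} S^{-\varepsilon}.
\end{equation*}
The two left hand sides add up to $1$. Choosing a universal $\tau$ with $C\omega^\varepsilon \leq 1/2$, we conclude that $S \leq C$.
\end{proof}

\section{H\"older estimates} \label{sec:Holder}

Theorem \ref{thm:Holder} follows by rescaling, normalizing $u$, and applying the next lemma in $B_R(x_0)$ for each $x_0 \in \overline{B_R(z_0)}$.

\begin{lemma}
There are universal constants $\varepsilon_0, \alpha \in (0,1)$ with the following property. If $|u| \leq 1/2$ on $M$, and $u$ and $-u$ are supersolutions in $B_1(x_0)$ with right hand side $\varepsilon_0$, then $|u(x) - u(x_0)| \leq C d(x,x_0)^\alpha$ for all $x \in M$.
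\end{lemma}

\begin{proof}
Let $s = 1/26$, $\alpha < \sigma_0$, and $B^j = B_{s^j}(x_0)$ for $j \in \mathbb{Z}$. It suffices to construct a nondecreasing sequence $m_j^-$ and a nonincreasing sequence $m_j^+$ such that
\begin{equation*}
m_j^- \leq u \leq m_j^+ \ \text{ in } B^j \quad \text{and} \quad m_j^+ - m_j^- = s^{\alpha j}.
\end{equation*}
For $j \leq 0$ we take $m_j^- = -1/2$. Suppose that the sequences are defined up to some $j \geq 0$. Put $r = s^j$ and $v = (u - m_j^-)/r^\alpha$, so that $0 \leq v \leq 1$ in $B^j$. If $z \in B^i \setminus B^{i+1}$ with $i < j$, then $u(z) \geq m_i^+ - s^{\alpha i} \geq m_j^+ - s^{\alpha i}$. Therefore
\begin{equation*}
v_-(z) \leq (26 \, d_{x_0}(z)/r)^\alpha - 1 \quad \text{for } z \notin B^j,
\end{equation*}
and the same bound holds for $(1-v)_-$. Exchanging $u$ and $-u$ if necessary, we assume that $v \geq 1/2$ on at least half of $B^{j+1}$ in measure.

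For $x \in B_{r/2}(x_0)$ and $z \notin B^j$, we have $d_x(z) \geq r/2$ and $d_{x_0}(z) \leq 2 d_x(z)$. By \eqref{eq:truncation} and Lemma \ref{lem:kernel} (i),
\begin{equation*}
\cM^- v_+ \leq (\varepsilon_0 + \omega(\alpha)) r^{-\sigma} \ \text{ in } B_{r/2}(x_0), \qquad \omega(\alpha) := 8n\Lambda \int_{1/2}^\infty \big( (52t)^\alpha - 1 \big) t^{-1-\sigma_0} \, \d t.
\end{equation*}
Note that $\omega(\alpha) \to 0$ as $\alpha \to 0$. Lemma \ref{lem:Leps} in $B^{j+1}$, with $t = 1/4$, shows that $\inf_{B^{j+1}} v + \varepsilon_0 + \omega(\alpha) \geq 2c$ for a universal $c > 0$ independent of $\alpha$ and $\varepsilon_0$. Choose $\varepsilon_0$ and $\alpha$ so small that $\varepsilon_0 + \omega(\alpha) \leq c$ and $1 - s^\alpha \leq c$. Then $v \geq 1 - s^\alpha$ in $B^{j+1}$, and we can take $m_{j+1}^+ = m_j^+$ and $m_{j+1}^- = m_j^+ - s^{\alpha(j+1)}$.
\end{proof}

\section{Locally symmetric kernels and optimality} \label{sec:L0}

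\begin{proof}[Proof of Theorem \ref{thm:L0}]
(i) We show that every $L \in \cL_0$ satisfies \eqref{eq:drift} at each $x \in B_{2R}(z_0)$, with $\beta = C(n) \Lambda (1 + \Theta)$. The inequalities \eqref{eq:main} for $\cL_0$ then imply those for $\cL$.

If $\iota = 0$, then $\sigma < 1$, and Lemma \ref{lem:kernel} (i) gives $|b_r(x)| \leq n\Lambda\Theta r^{1-\sigma}$. Let $\iota > 0$, and let $J$ be the Jacobian of $\exp_x$. By Rauch's comparison theorem, $(\sin t / t)^{n-1} \leq J(\xi) \leq 1$ for $t = |\xi|/\iota < 1$. Hence $|J(\xi) - J(-\xi)| \leq C(n) \iota^{-2} |\xi|^2 J(\xi)$. For $r \leq \iota$, the symmetry \eqref{eq:symmetry} gives
\begin{equation*}
b_r(x) = \frac12 \int_{|\xi| < r} \xi \, \nu_x(\exp_x \xi) \big( J(\xi) - J(-\xi) \big) \, \d\xi.
\end{equation*}
By Lemma \ref{lem:kernel} (i),
\begin{equation*}
|b_r(x)| \leq C(n) \Lambda \iota^{-2} \int_{B_r(x)} d_x^3 \cK_x \, \d\mu \leq C(n) \Lambda (2-\sigma) r^{1-\sigma}.
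\end{equation*}
For $\iota < r \leq R$, we add the integral over $B_r(x) \setminus B_\iota(x)$ and obtain
\begin{equation*}
r^{\sigma-1} |b_r(x)| \leq C(n) \Lambda (2-\sigma) \bigg( (\iota/r)^{1-\sigma} + \int_{\iota/r}^1 s^{-\sigma} \, \d s \bigg) \leq C(n) \Lambda (1 + \Theta).
\end{equation*}
The last step uses $a^{1-\sigma} = 1 + (\sigma-1) \int_a^1 s^{-\sigma} \, \d s$.

(ii) We use the following consequence of \cite[Theorem 4.7]{CGT82}: if $|\Sect| \leq r^{-2}$ in $B_r(x)$ and $V(x,r) \geq v r^n$, then $\inj(x) \geq c(n,v) r$. Since $R < \inj(z_0)$ and $\sqrt{K} R < \pi/2$, Rauch's theorem gives $V(z_0,R) \geq c(n) R^n$. Let $x \in B_{3R/2}(z_0)$. Then $\Sect \leq (R/2)^{-2}$ in $B_{R/2}(x)$, and $V(x,R/2) \geq 5^{-n} V(z_0,R)$ by \eqref{eq:VD}. Thus $\inj(x) \geq c(n) R$. Consequently, for every $y \in \overline{B_R(z_0)}$, part (i) applies with center $y$, radius $R/4$, $\iota = c(n) R$, and $\Theta_0 = C(n)$. The Harnack inequality in $B_R(z_0)$ follows by chaining along geodesics through $z_0$. The H\"older estimate follows for $d(x,y) < R/4$, and it is trivial for $d(x,y) \geq R/4$.
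\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal} (i)]
Here $\inj(x) = 1$ for all $x$. Write $x = (t,y)$ and $z = (t+h, y')$, and put $\lambda_0 = (\lambda+\Lambda)/2$. For any function $a$ with $|a| \leq (\Lambda-\lambda)/2$, the kernel
\begin{equation*}
\nu_x(z) = \big( \lambda_0 + a(x) \, \mathrm{sgn}(h) \, \mathbf{1}_{\{ d_x(z) \geq 1 \}} \big) \cK_x(z)
\end{equation*}
satisfies \eqref{eq:ellipticity} and \eqref{eq:symmetry}. Since $\varphi$ is increasing, $Lu(x) = \lambda_0 I(x) + a(x) D(x)$, where
\begin{equation*}
I(x) = \mathrm{p.v.} \int_M (u(z) - u(x)) \cK_x \, \d\mu, \qquad D(x) = \int_{\{ d_x \geq 1 \}} |u(z) - u(x)| \cK_x \, \d\mu.
\end{equation*}
The constants below depend only on $\varphi$, $n$, and $\sigma_0$. The reflection $h \mapsto -h$ preserves $\cK_x \, \d\mu$, so Lemma \ref{lem:kernel} (i) gives
\begin{equation*}
|I(x)| \leq C \int_M \big( 1 \land (d_x/R)^2 \big) \cK_x \, \d\mu \leq C R^{-\sigma}.
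\end{equation*}
If $|t| < 2R$ and $1 \leq h \leq R$, then $u(z) - u(x) \geq ch/R$, $d_x(z) \leq \sqrt{n} h$, and $V(x,d_x(z)) \leq Ch$. Hence
\begin{equation*}
D(x) \geq \frac{c(2-\sigma)}{R} \int_1^R h^{-\sigma} \, \d h = c \, \Theta R^{-\sigma} \quad \text{in } B_{2R}(z_0).
\end{equation*}
If $\Theta$ is large enough, the choice $a = -\lambda_0 I/D$ in $B_{2R}(z_0)$, and $a = 0$ elsewhere, is therefore admissible. It gives $Lu = 0$ in $B_{2R}(z_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal} (ii)]
On $M = \R^9 \times S^1$, with $r$ the radial coordinate of $\R^9$, consider the smooth complete metric
\begin{equation*}
g = \d r^2 + f(r)^2 g_{S^8} + h(r)^2 \d\phi^2, \qquad f = r(1+r^2)^{-1/4}, \quad h = (1+r^2)^{-1/2}.
\end{equation*}
We have $0 < f' \leq 1$ and
\begin{equation*}
\frac{f'}{f} = \frac{2+r^2}{2r(1+r^2)}, \quad \frac{f''}{f} = -\frac{6+r^2}{4(1+r^2)^2}, \quad \frac{h'}{h} = -\frac{r}{1+r^2}, \quad \frac{h''}{h} = \frac{2r^2-1}{(1+r^2)^2}.
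\end{equation*}
Let $e = h^{-1} \partial_\phi$. The eigenvalues of the Ricci tensor in the directions of $\partial_r$, $e$, and $S^8$ are
\begin{equation*}
-\frac{h''}{h} - 8\frac{f''}{f} = \frac{13}{(1+r^2)^2}, \qquad -\frac{h''}{h} - 8\frac{f'h'}{fh} = \frac{9+2r^2}{(1+r^2)^2}, \qquad -\frac{f''}{f} + 7 \frac{1-f'^2}{f^2} - \frac{f'h'}{fh},
\end{equation*}
and they are all positive. In the same directions, the Hessian of $u = (1+r^2)^2$ has eigenvalues $4 + 12r^2$, $-4r^2$, and $4 + 2r^2$, the last with multiplicity $8$. Therefore
\begin{equation} \label{eq:local}
\Delta u + 6 D^2u(e,e) = 36.
\end{equation}

Let $n = 10$, let $\mathbb{E}$ denote the average over $\theta \in S^{n-1}$, and put $q = \mathbb{E}[\theta_1^2 \theta_n^8]$. Comparison with Gaussian moments gives $\mathbb{E}[\theta_n^{10}] = 9q$. With $A = 3/(nq)$, the matrix $\mathbb{E}[\theta_i \theta_j (1 + A\theta_n^8)]$ equals $\frac{4}{n} \mathrm{diag}(1, \dots, 1, 7)$. Let $L_\sigma$ be the operator \eqref{eq:compensated} with kernel
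\begin{equation*}
\nu_x(z) = \big( 1 + A \, d_x(z)^{-8} \ip{e(x)}{\log_x z}^8 \big) \cK_x(z).
\end{equation*}
Lemma \ref{lem:kernel} uses only \eqref{eq:VD}, so it holds on $M$. Thus $L_\sigma \in \cL(1, 1+A, n(1+A), \infty)$ for all $\sigma \in [3/2,2)$.

Fix $z_0 \in \{ r = 0 \}$ and $R \geq 1$. Let $u_R$ be a positive, bounded, smooth function equal to $u$ in $B_{3R}(z_0)$. Choose $s \in (0,1)$ below the injectivity radius on $\overline{B_{2R}(z_0)}$, and let $x \in B_{2R}(z_0)$. By Lemma \ref{lem:kernel} (i), the part of $L_\sigma u_R(x)$ coming from $\{ d_x \geq s \}$ is $O(2-\sigma)$, and so is $\int_{B_s(x)} d_x^3 \cK_x \, \d\mu$. Use normal coordinates at $x$ with last axis $e(x)$, and expand $u$, the Jacobian of $\exp_x$, and $V(x,\cdot)$. Uniformly in $x$, as $\sigma \to 2$,
\begin{equation*}
L_\sigma u_R(x) = \frac{n}{2} s^{2-\sigma} \, \mathbb{E} \big[ D^2u(\theta,\theta) (1 + A\theta_n^8) \big] + O(2-\sigma) \longrightarrow 2 \big( \Delta u + 6 D^2u(e,e) \big) = 72.
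\end{equation*}
So for $\sigma$ close to $2$, depending on $R$, the function $u_R$ satisfies \eqref{eq:main} with $C_0 = 73$. A Harnack inequality with a uniform constant $C$ would give $(1+R^2)^2 \leq C(1 + 73R^2)$ for all $R \geq 1$, which is impossible.
\end{proof}

By \eqref{eq:local}, the same example shows that the second order Harnack inequality of \cite{Cab97}, with a bounded right hand side, does not extend to all uniformly elliptic operators on manifolds with $\Ric \geq 0$.

\begin{thebibliography}{99}

\bibitem{All86}
W.~K. Allard.
\newblock An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled.
\newblock In {\em Geometric measure theory and the calculus of variations}, Proc. Sympos. Pure Math. 44, pages 1--28. Amer. Math. Soc., 1986.

\bibitem{BL02}
R.~F. Bass and D.~A. Levin.
\newblock Harnack inequalities for jump processes.
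\newblock {\em Potential Anal.}, 17(4):375--388, 2002.

\bibitem{BW25}
D.~Bate and J.~Weigt.
\newblock Alberti representations and rectifiability of metric spaces.
\newblock arXiv:2501.02948, 2025.

\bibitem{BGP92}
Yu. Burago, M.~Gromov, and G.~Perelman.
\newblock A. D. Alexandrov spaces with curvature bounded below.
\newblock {\em Russian Math. Surveys}, 47(2):1--58, 1992.

\bibitem{Cab97}
X.~Cabr\'e.
\newblock Nondivergent elliptic equations on manifolds with nonnegative curvature.
\newblock {\em Comm. Pure Appl. Math.}, 50(7):623--665, 1997.

\bibitem{CS09}
L.~Caffarelli and L.~Silvestre.
\newblock Regularity theory for fully nonlinear integro-differential equations.
\newblock {\em Comm. Pure Appl. Math.}, 62(5):597--638, 2009.

\bibitem{CLD16}
H.~Chang-Lara and G.~D\'avila.
\newblock H\"older estimates for non-local parabolic equations with critical drift.
\newblock {\em J. Differential Equations}, 260(5):4237--4284, 2016.

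\bibitem{CGT82}
J.~Cheeger, M.~Gromov, and M.~Taylor.
\newblock Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds.
\newblock {\em J. Differential Geom.}, 17(1):15--53, 1982.

\bibitem{CKW19}
Z.-Q. Chen, T.~Kumagai, and J.~Wang.
\newblock Elliptic Harnack inequalities for symmetric non-local Dirichlet forms.
\newblock {\em J. Math. Pures Appl. (9)}, 125:1--42, 2019.

\bibitem{DR16}
G.~De~Philippis and F.~Rindler.
\newblock On the structure of $\mathcal{A}$-free measures and applications.
\newblock {\em Ann. of Math. (2)}, 184(3):1017--1039, 2016.

\bibitem{KKL21}
J.~Kim, M.~Kim, and K.-A. Lee.
\newblock Harnack inequality for fractional Laplacian-type operators on hyperbolic spaces.
\newblock arXiv:2108.08746, 2021.

\bibitem{KKL22}
J.~Kim, M.~Kim, and K.-A. Lee.
\newblock Harnack inequality for nonlocal operators on manifolds with nonnegative curvature.
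\newblock {\em Calc. Var. Partial Differential Equations}, 61, 2022. arXiv:2101.06903.

\bibitem{Kim04}
S.~Kim.
\newblock Harnack inequality for nondivergent elliptic operators on Riemannian manifolds.
\newblock {\em Pacific J. Math.}, 213(2):281--293, 2004.

\bibitem{KL14}
S.~Kim and K.-A. Lee.
\newblock Parabolic Harnack inequality of viscosity solutions on Riemannian manifolds.
\newblock {\em J. Funct. Anal.}, 267(7):2152--2198, 2014.

\bibitem{Nab80}
P.~Nabonnand.
\newblock Sur les vari\'et\'es riemanniennes compl\`etes \`a courbure de Ricci positive.
\newblock {\em C. R. Acad. Sci. Paris S\'er. A-B}, 291:A591--A593, 1980.

\bibitem{Pet16}
P.~Petersen.
\newblock {\em Riemannian geometry}.
\newblock Graduate Texts in Mathematics 171. Springer, third edition, 2016.

\bibitem{SS16}
R.~W. Schwab and L.~Silvestre.
\newblock Regularity for parabolic integro-differential equations with very irregular kernels.
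\newblock {\em Anal. PDE}, 9(3):727--772, 2016.

\bibitem{Sil06}
L.~Silvestre.
\newblock H\"older estimates for solutions of integro-differential equations like the fractional Laplace.
\newblock {\em Indiana Univ. Math. J.}, 55(3):1155--1174, 2006.

\bibitem{Ste70}
E.~M. Stein.
\newblock {\em Singular integrals and differentiability properties of functions}.
\newblock Princeton University Press, 1970.

\bibitem{WZ13}
Y.~Wang and X.~Zhang.
\newblock An Alexandroff--Bakelman--Pucci estimate on Riemannian manifolds.
\newblock {\em Adv. Math.}, 232:499--512, 2013.

\bibitem{Wei88}
G.~Wei.
\newblock Examples of complete manifolds of positive Ricci curvature with nilpotent isometry groups.
\newblock {\em Bull. Amer. Math. Soc. (N.S.)}, 19(1):311--313, 1988.

\end{thebibliography}
\end{document}
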